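# Bi-Hamiltonian geometric curve flows in non-symmetric homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bi-Hamiltonian hierarchies of local invariant curve flows are constructed in homogeneous spaces $G/H$ of semisimple groups, with no symmetry assumption. They exist when $H$ preserves a cyclic grading or centralizes a nonzero element of the Lie algebra, and for arbitrary $H$ when $G$ is absolutely simple of real rank at least $4\dim H+5$. In these cases the flows preserve an invariant arclength. They also exist in all but finitely many reductive homogeneous spaces of complex simple groups. The new ingredient is a moving frame normalized along an abelian isotropic subspace. Conversely, for compact simple $G$, a second first-order Hamiltonian operator exists exactly when the Lie algebra of $H$ is fixed by an involution. In Riemannian symmetric spaces, Anco's mKdV hierarchies are extended from curves of constant type to all curves with regular velocity.

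## 1. Introduction and Overview

Many soliton equations describe the motion of a curve, and their Hamiltonian operators can often be read off from the structure equations of a moving frame. The subject of this paper is how far this goes beyond symmetric spaces.

The model case is $S^2=SO(3)/SO(2)$. A unit-speed curve has a frame $\phi$ with $\phi^{-1}\phi_x=u+e$, where $e$ represents the tangent and $u\in\mathfrak{so}(2)$ the curvature. Replacing $e$ by $\lambda e$ gives the Lax operator of the mKdV hierarchy. This step relies on the $\mathbb Z_2$-grading of $\mathfrak{so}(3)$.

Anco [1] obtained bi-Hamiltonian hierarchies of non-stretching flows in every Riemannian symmetric space. His frames require the velocity to stay in one $H$-orbit. Such curves will be said to have *constant type*; in rank at least two they are very special. The question whether the theory extends broadly to general homogeneous spaces, including non-Riemannian ones, is posed at the end of [1].

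Marí Beffa [2] supplied one of the two operators. For semisimple $G$, the Cartan structure equation of a moving frame,

$$A_t=PV,\qquad P=D+\operatorname{ad}A,\qquad A=\phi^{-1}\phi_x,\quad V=\phi^{-1}\phi_t, \tag{1}$$

induces a Poisson bracket on the differential invariants of curves in any $G/H$. The usual second bracket, given by $\operatorname{ad}b$ with $b$ constant, does not in general descend to these invariants [2, 3].

A first-order Hamiltonian operator that is compatible with $P$ and annihilates $\mathfrak h$ will be called a *companion* (Definition 2.1). Companions descend to the invariants.

**Theorem 1.1:** *Let $G$ be a connected real semisimple Lie group and $H$ a closed subgroup with $\mathfrak h\ne\mathfrak g$. Assume one of the following:*

*(a) $\mathfrak h\subset\mathfrak g_0$ for a grading $\mathfrak g=\bigoplus_{j\in\mathbb Z_m}\mathfrak g_j$ with $\mathfrak g_0\neq\mathfrak g$;*

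*(b) $\mathfrak h$ commutes with a nonzero element of $\mathfrak g$;*

*(c) $\mathfrak g_{\mathbb C}$ is simple and $\operatorname{rank}_{\mathbb R}\mathfrak g\ge4\dim\mathfrak h+5$;*

*(d) $\mathfrak g$ is complex simple, $\mathfrak h$ is complex reductive, and $(\mathfrak g,\mathfrak h)$ lies outside a certain finite set of isomorphism classes.*

*Then, near each of a dense set of jets of curves, $P$ has a companion $Q$, and there are infinitely many linearly independent, commuting, local, $G$-invariant curve flows that are bi-Hamiltonian for the pencil spanned by $P$ and $Q$. In cases (a)–(c) these flows are non-stretching for a $G$-invariant arclength.*

**Theorem 1.2:** *Let $\mathfrak g_{\mathbb C}$ be simple and $\mathfrak h$ reductive.*

*(i) An affine companion exists iff (a) or (b) holds.*

*(ii) If $G$ is compact, a companion exists iff $\mathfrak h$ is fixed pointwise by a nontrivial involution of $\mathfrak g$.*

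**Theorem 1.3:** *Let $G$ be semisimple and $H$ compact.*

*(i) If $G$ is noncompact, or if $\mathfrak h$ is fixed pointwise by a nontrivial involution, the flows can be chosen non-stretching for an invariant Riemannian metric.*

*(ii) If $G/H$ is symmetric, each mKdV hierarchy of [1] is the restriction of a local hierarchy defined for an open dense set of velocities, which includes all regular ones.*

**Remark 1.4:** Case (a) contains the semisimple symmetric spaces, and case (b) contains all adjoint orbits. Cases (c) and (d) need no automorphism fixing $\mathfrak h$. For example, let $SL(2,\mathbb R)\subset Sp(2n,\mathbb R)$ be irreducible. By Schur's lemma, (a) and (b) both fail. The quotient nevertheless has a hierarchy for $n\ge17$, while its compact form $Sp(n)/SU(2)$ has no companion for any $n\geq2$.

Section 2 fixes the setting. The moving frames are constructed in section 3. The companions are derived in section 4, where Theorem 1.2 is also proved. Section 5 builds the hierarchies and treats flows of mKdV, Boussinesq and sine-Gordon (SG) type. Section 6 discusses what remains open.

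Earlier work supplies several special cases and tools. Examples of the theory in [1] are developed in [4]. Terng and Thorbergsson [5] treat compact adjoint orbits and the local hierarchies attached to compact symmetric spaces. Further individual geometries appear in [2, 3] and their references. The Lie pencil of a cyclic grading is studied in [6], its Lax pair is that of the $\mathbb Z_m$ coset model [7], and compatible brackets for symmetric space sigma models occur in [8]. Section 5 follows the method of Drinfeld and Sokolov [9]. Since the leading coefficient here may be nilpotent, that method is combined with the classical reduction theory of linear differential equations [10]. Studying a Lie pencil through a family of isomorphisms, as in section 4.2, goes back to [11].

## 2. Preliminaries

Write $\langle\cdot,\cdot\rangle$ for the Killing form. Adjoints, orthogonal complements and variational derivatives (*gradients*) are taken with respect to it.

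A frame of a curve $\gamma$ is a lift $\phi$ to $G$. An infinitesimal change of frame is $\delta A=P\xi$ with $\xi(x)\in\mathfrak h$. A *local function* is an analytic function of finitely many of $A,A_x,A_{xx},\dots$, defined on a connected open set $U$ that restricts only finitely many of them. The total $x$-derivative is $D$. As is usual for moving frames, all statements, including invariance, are local in the jet space.

A functional with gradient $V$ is independent of the frame iff $PV\perp\mathfrak h$. In that case a change of frame gives $\delta V=[V,\xi]$. Hence $\phi_t=\phi V$ projects to a $G$-invariant flow of curves, which induces the Hamiltonian equation (1).

**Definition 2.1:** A *companion* is a nonzero operator

$$Q=B(A)D+\Gamma(A,A_x)+C(A),$$

with coefficients smooth on an open subset of $\mathfrak g$ and $\Gamma$ linear in $A_x$, such that $P+\mu Q$ is Hamiltonian for all $\mu$ and $Q\xi=0$ for every $\mathfrak h$-valued function $\xi$. It is *affine* if $B$ is constant, $\Gamma=0$ and $C$ is affine in $A$.

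Changes of frame are Hamiltonian for every $P+\mu Q$, with the same generators. So the frame-independent functionals are closed under all brackets of the pencil.

**Lemma 2.2:** *$P$ is injective on $\mathfrak g$-valued local functions.*

Proof. Suppose $DW=-[A,W]$. If $W$ has order $j\ge0$, the left side has order $j+1$ and the right side at most $j$. Thus $W$ is constant. It then commutes with an open set of $A$, so it vanishes. ∎

## 3. Moving frames and null covariants

**Definition 3.1:** A *null covariant* consists of an abelian isotropic subspace $\mathfrak n\subset\mathfrak h^\perp$ and analytic maps $h(A)\in H$, $b(A)\in\mathfrak g$ on an open subset of $\mathfrak g$, such that

$$b\in\mathfrak n_A,\qquad b'(\mathfrak n_A^\perp)=0,\qquad b'[\xi,A]=[\xi,b]\ \ (\xi\in\mathfrak h),\qquad\langle A,b\rangle\ne0. \tag{2}$$

Here $\mathfrak n_A=\operatorname{Ad}(h(A))\mathfrak n$, and $b'$ is the differential of $b$. The covariant is *homogeneous* if $b'A=b$.

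**Theorem 3.2:** *Under the hypotheses of Theorem 1.1, either (a) holds, or $\mathfrak h$ is contained in a subalgebra having a null covariant near each point of a dense subset of $\mathfrak g$. In cases (b) and (c) the covariant can be taken homogeneous.*

Case (b) is immediate. The elliptic, hyperbolic and nilpotent parts of a centralizing element also centralize $\mathfrak h$.

- A nonzero elliptic part generates a torus of automorphisms, which contains an involution. This gives (a).
- A nonzero hyperbolic part grades $\mathfrak g$ by the free abelian group generated by its eigenvalues. A surjection onto $\mathbb Z_2$ gives (a).
- A nonzero nilpotent part $b_0$ is orthogonal to $\mathfrak h$. Take $\mathfrak n=\mathbb Rb_0$, $h=1$ and $b=\langle A,b_0\rangle b_0$.

Cases (c) and (d) are proved below. Put $d=\dim\mathfrak h$. In case (d) all dimensions and constructions are over $\mathbb C$. A holomorphic null covariant is also a real one, once $b$ is multiplied by a constant so that $\operatorname{Re}\langle A,b\rangle\neq0$.

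### 3.1. Construction of the frames

The following is a normalization in the sense of [12].

**Lemma 3.3:** *Let $\mathfrak a$ be an abelian isotropic subspace and $\mathfrak a'=\mathfrak a\cap\mathfrak h^\perp$. Suppose that, after complexification, $\dim(\operatorname{ad}\xi-c)\mathfrak a'>d$ for all nonzero $(\xi,c)\in\mathfrak h\oplus\mathbb C$. Then there is a homogeneous null covariant near a generic $A_0\in\mathfrak g$.*

Proof. The elements orthogonal to $(\operatorname{ad}\xi-c)\mathfrak a'$ form a subspace of codimension greater than $d$, and $[\xi:c]$ ranges over a space of dimension $d$. So for generic $A_0$ the map

$$(\xi,c)\mapsto\langle[\xi,A_0]+cA_0,\ \cdot\ \rangle\big|_{\mathfrak a'}$$

is injective. Choose $\mathfrak n\subset\mathfrak a'$ of dimension $d+1$ on which it becomes bijective, and $b_0\in\mathfrak n$ with $\langle A_0,b_0\rangle\ne0$. By the implicit function theorem, the condition

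$$r^{-1}\operatorname{Ad}(h^{-1})A-A_0\in\mathfrak n^\perp$$

determines $(h(A),r(A))$ near $(1,1)$. Put $b=r\operatorname{Ad}(h)b_0$. Uniqueness gives equivariance and homogeneity, and shows that $h,r$ are constant along $A+\mathfrak n_A^\perp$. ∎

Now let $\mathfrak g$ be $\mathfrak{sl}(E)$, $\mathfrak{so}(E)$ or $\mathfrak{sp}(E)$, with $E=\mathbb C^N$. A *corner of size* $q\le N/2$ is a subspace

$$\mathfrak a=\{X\in\mathfrak g: XE\subset W,\ XW'=0\},$$

where $W\subset W'$ and $\dim W=\operatorname{codim}W'=q$. If $E$ carries a form, $W'$ is required to be $W^\perp$. As a space of tensors, $\mathfrak a$ is $W\otimes\operatorname{Ann}W'$, $\Lambda^2W$ or $S^2W$. Products of its elements vanish, so it is abelian and isotropic.

**Lemma 3.4:** *Let $s\ge1$ and $s(q-11s+9)>2d$. Suppose every eigenspace of every nonzero $\xi\in\mathfrak h$ has codimension at least $3s-2$ in $E$. Then a generic conjugate of a corner of size $q$ satisfies the hypothesis of Lemma 3.3.*

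Proof. *Step 1: for generic $g$, every such eigenspace meets $gW$ in codimension greater than $2s-2$.*

Fix an eigenspace, and a space $F$ of $f=3s-2$ independent linear forms vanishing on it. If the claim fails for this eigenspace, the pairing $F\times gW\to\mathbb C$ has rank at most $2s-2$. The $f\times q$ matrices of that rank form a variety of dimension $(2s-2)(q+s)$.

As a function of $g$, the pairing has differential of rank at least $f(q-f)$ everywhere. For $\mathfrak{sl}$ it is onto. In the other cases, identify $F$ with a subspace of $E$ and $\mathfrak g$ with the skew or symmetric bilinear forms. These restrict onto all bilinear forms on $F\times W_1$, where $W_1$ is a complement of $F\cap gW$ in $gW$.

So the exceptional $g$ have codimension at least

$$f(q-f)-(2s-2)(q+s)=sq-11s^2+14s-4>d.$$

The pairs consisting of a line in $\mathfrak h$ and one of its eigenvalues form a variety of dimension $d-1$. This proves the claim. Rename $gW$ as $W$.

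*Step 2: for $\xi\ne0$ there are $w_1,\dots,w_s\in W$ such that the $2s$ vectors $w_i,\xi w_i$ are independent.*

Suppose $j<s$ vectors have been found, and let $Y$ be the span of these vectors and their images. If no further vector can be added, the two maps $W\to E/Y$ induced by $1$ and $\xi$ are pointwise dependent. The first has rank at least $2$, so the second is a constant multiple $c$ of it. Then $(\xi-c)W\subset Y$, contradicting step 1.

*Step 3.* Consider the tensors $X=\sum_iw_i\cdot y_i\in\mathfrak a$. For $\mathfrak{sl}$, take $y_i\in\operatorname{Ann}W'$. Otherwise take the $y_i$ in a subspace of $W$ of dimension $q-2s$ that meets $\operatorname{span}\{w_i,\xi w_i\}$ trivially. Modulo the $w_i$,

$$(\operatorname{ad}\xi-c)X\equiv\sum_i\xi w_i\cdot y_i,$$

which vanishes only if all $y_i$ do. Thus $\operatorname{ad}\xi-c$ has rank at least $s(q-2s)>2d$ on $\mathfrak a$. The same bound is clear when $\xi=0$ and $c\ne0$. Since $\mathfrak a'$ has codimension at most $d$ in $\mathfrak a$, the lemma follows. ∎

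### 3.2. Groups of large real rank

Assume (c). If $d=0$ then (b) holds. Otherwise the real rank $r$ is at least $9$. So $\mathfrak g$ is $\mathfrak{sl}(r+1,\mathbb R)$, $\mathfrak{sl}(r+1,\mathbb H)$, or the classical algebra of a form of Witt index $r$.

Choose $W$ of dimension $2d+3$ over the relevant division algebra, isotropic if there is a form. The formula above defines a real subspace whose complexification is a corner of size $2d+3$ or $4d+6$. Lemma 3.4 applies with $s=1$. Real points are Zariski dense, so both $g$ and $A_0$ can be taken real. Lemma 3.3 completes case (c).

### 3.3. Complex reductive subgroups

Assume $\mathfrak g$ is complex simple, $\mathfrak h$ is reductive, and (a), (b) fail. Then $\mathfrak h$ is semisimple. Each $\mathfrak g$ has finitely many conjugacy classes of semisimple subalgebras [13], so it suffices to treat classical $\mathfrak g$ with $N$ large.

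The action of $\mathfrak h$ on $E$ is irreducible. For $\mathfrak{sl}$, a proper submodule would give (b). If there is a form, a proper irreducible submodule is nondegenerate or isotropic. In the first case its reflection gives (a). In the second, $\mathfrak h$ lies in a proper Levi subalgebra, which gives (b).

If $\mathfrak h$ is not simple, then $E=E_1\otimes E_2$ with dimensions $2\le N_1\le N_2$, and $\mathfrak h\subset\mathfrak h_1\oplus\mathfrak h_2$. Here $\mathfrak h_i=\mathfrak{sl}(E_i)$ if $\mathfrak g=\mathfrak{sl}(E)$; otherwise $\mathfrak h_i$ is the algebra of an invariant form on $E_i$.

**Case 1: $\mathfrak h$ is simple, or $N_2<4N_1$.** Then $d\le5N$. For a tensor product this follows from $d\le N_1^2+N_2^2$. For simple $\mathfrak h$ it follows from the tables of smallest representations [13], unless $E$ is the defining module of a classical $\mathfrak h$. That would make $\mathfrak h$ equal to $\mathfrak g$ or symmetric in $\mathfrak{sl}(E)$, and both are excluded.

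Suppose a nonzero element of $\mathfrak h$ has an eigenspace of codimension at most $\nu$. The elements with this property form a closed invariant cone. By the Borel fixed point theorem, the cone contains a highest root vector $z$ of a simple ideal, so $\operatorname{rank}z\le\nu$.

For a tensor product this gives $\nu\ge N_1>\sqrt N/2$. If $\mathfrak h$ is simple, each root vector lies in a simple subalgebra of dimension at most $14$ spanned by conjugates of $z$, and hence has rank at most $14\nu$. The images of the Chevalley generators span $E$, and there are at most $2\sqrt d$ generators. Thus $N\le28\nu\sqrt{5N}$.

In both cases $\nu\ge\sqrt N/63$. For large $N$, Lemma 3.4 therefore applies with $s=21$ and $q=\lfloor N/2\rfloor$.

**Case 2: $N_2\ge4N_1$.** Enlarge $\mathfrak h$ to $\mathfrak h_1\oplus\mathfrak h_2$. Let $\mathcal O$ be the set of nilpotent endomorphisms of $E_1$ of rank one. If there is a form, include only those of the shape $v(v,\cdot)$. This set is a cone and a single $H_1$-orbit, of dimension $k\le2N_1-2$.

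For $z\in\mathcal O$, let $\mathcal U$ be the space of traceless $y$ with $z\otimes y\in\mathfrak g$. It is independent of $z$, and consists of all traceless endomorphisms of $E_2$, or the self-adjoint ones, or the skew-adjoint ones. The space $z\otimes\mathcal U$ is abelian, isotropic and orthogonal to $\mathfrak h$.

At least $N_2/2-1\geq k$ of the functions $\operatorname{tr}y^j$ are algebraically independent on $\mathcal U$. Let $I:\mathcal U\to\mathbb C^k$ consist of $k$ of them, including $\operatorname{tr}y^2$. Define $y_A(z)\in\mathcal U$ by

$$\operatorname{tr}(y_A(z)y)=\langle A,z\otimes y\rangle\qquad(y\in\mathcal U).$$

Every linear map $\operatorname{span}\mathcal O\to\mathcal U$ occurs as some $y_A$.

Fix $z_0\in\mathcal O$. For generic $A_0$, the map $I\circ y_{A_0}|_{\mathcal O}$ is nonsingular at $z_0$ and $\operatorname{tr}y_{A_0}(z_0)^2\ne0$. To see that such an $A_0$ exists, send $z_0$ to a regular point $y_0$ of $I$ with $\operatorname{tr}y_0^2\ne0$. Then $dI(y_0)y_0\neq0$, and the other tangent directions can be assigned freely.

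The equation $I(y_A(z))=I(y_{A_0}(z_0))$ now defines $z(A)$ near $A_0$. Put

$$b=z(A)\otimes y_A(z(A)),\qquad\mathfrak n_A=z(A)\otimes\mathcal U,$$

and obtain $h(A)$ from a local section of $H_1\to\mathcal O$. The construction is equivariant, and $\langle A,b\rangle=\operatorname{tr}y_A(z)^2\ne0$. Adding an element of $\mathfrak n_A^\perp$ to $A$ changes neither $y_A(z(A))$ nor $z(A)$. Hence (2) holds, which completes the proof of Theorem 3.2. ∎

## 4. Derivation of bi-Hamiltonian operators

For a grading or a null covariant, respectively, define

$$L=\sum_{j=0}^{m-1}\lambda^jA_j\qquad\text{or}\qquad L=A+\lambda b(A). \tag{3}$$

Let $S$ be the differential of $A\mapsto L$.

**Theorem 4.1:** *For $\lambda\neq0$ the map $S$ is invertible, and*

$$P_\lambda:=S^{-1}(D+\operatorname{ad}L)(S^*)^{-1}=P+\mu Q, \tag{4}$$

*where $\mu=\lambda^{-m}-1$ or $\mu=\lambda$, respectively. The operator $Q$ is a companion. It is given by*

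$$QV=\sum_{i=1}^{m-1}\Big(DV_{-i}+\sum_{0\le j<i}[A_j,V_{-i}]\Big)\qquad\text{or}\qquad Q=\operatorname{ad}b-b'P-Pb'^*. \tag{5}$$

### 4.1. Proof of the Hamiltonian and compatibility properties

The operator $P_\lambda$ is the pullback of $P$ under a point transformation, so it is Hamiltonian. Once (4) is established, $P+\mu Q$ is Hamiltonian for infinitely many $\mu$, and hence for all $\mu$.

In the graded case, $S=\lambda^j$ on $\mathfrak g_j$ and $S^*=\lambda^i$ on $\mathfrak g_{-i}$, for $0\le i,j<m$. In $P_\lambda V$, the term $DV_{-i}$ acquires the factor $\lambda^{-m}$ if $i>0$, and $[A_j,V_{-i}]$ acquires it if $j<i$. All other factors equal $1$. This gives (4) and (5), and $Q$ annihilates $\mathfrak g_0$.

In the null case, $\mathfrak n_A$ is abelian and isotropic, so

$$\mathfrak n_A+[\mathfrak g,\mathfrak n_A]\subset\mathfrak n_A^\perp.$$

By (2), $\operatorname{im}b'\subset\mathfrak n_A+[\mathfrak h,\mathfrak n_A]$ and $\operatorname{im}b'^*\subset\mathfrak n_A$. Moreover, $P$ sends $\mathfrak n_A$-valued functions into $\mathfrak n_A+[\mathfrak g,\mathfrak n_A]$. Consequently

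$$b'^2=0,\qquad b'Pb'^*=0,\qquad b'\operatorname{ad}b=0,\qquad(\operatorname{ad}b)b'^*=0.$$

Thus $P_\lambda=(1-\lambda b')(P+\lambda\operatorname{ad}b)(1-\lambda b'^*)$, and the terms in $\lambda^2$ and $\lambda^3$ vanish.

For $\mathfrak h$-valued $\xi$, both $b'^*\xi$ and $b'D\xi$ vanish. So $Q\xi=[b,\xi]-b'[A,\xi]=0$. That $Q\neq0$ is shown in section 5.2. ∎

### 4.2. Proof of Theorem 1.2

Sufficiency follows from the graded operator (5) in case (a), and from $Q=\operatorname{ad}b_0$ in case (b).

For compact $\mathfrak g$, either condition yields an involution. In (b) the element is elliptic. In (a) the space $\mathfrak g_j$ is isotropic, hence zero, unless $2j=0$. So for both converses assume that (a) and (b) fail and that $Q$ is a companion. Then $\mathfrak h$ is nonzero and semisimple.

**Lemma 4.2:** *The group $Z=\{\sigma\in\operatorname{Aut}\mathfrak g_{\mathbb C}:\sigma|_{\mathfrak h}=\mathrm{id}\}$ is finite of odd order, and its elements are real. Moreover, $\mathfrak h$ normalizes no nonzero solvable subalgebra of $\mathfrak g_{\mathbb C}$.*

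Proof. The group is finite because (b) fails. An element with $\bar\sigma=\sigma^{-1}$ has real eigenspaces, so it is trivial because (a) fails. Applying this to $\sigma^{-1}\bar\sigma$ shows that every $\sigma$ is real. Applying it again excludes involutions.

A nonzero $\mathfrak h$-stable solvable subalgebra contains a nonzero $\mathfrak h$-stable abelian subalgebra $\mathfrak s$. Since $\mathfrak s=[\mathfrak h_{\mathbb C},\mathfrak s]$, it consists of nilpotent elements. Its normalizer therefore lies in a proper parabolic subalgebra [14]. Then $\mathfrak h_{\mathbb C}$ lies in a Levi factor, whose center gives (b). ∎

The theorem of Dubrovin and Novikov [15] states the following for a Hamiltonian operator $BD+\Gamma+C$ with $\det B\ne0$. The contravariant metric $B$ is flat, and $BD+\Gamma=B\nabla_x$ for its Levi-Civita connection. In flat coordinates $C$ is affine. Its linear part is a Lie bracket on covectors leaving $B$ invariant, and its constant part is a 2-cocycle.

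Apply this to $P+\mu Q$ at a point $A_0$. The result is a family of Lie brackets $[\cdot,\cdot]_\mu$ on $\mathfrak g$, with invariant forms

$$\beta_\mu=\langle(1+\mu B(A_0))\,\cdot\,,\cdot\rangle.$$

The bracket is the covariant derivative of $\operatorname{ad}A+\mu C$. So it is rational in $\mu$ and equals the original bracket at $\mu=0$. Since $Q\xi=0$, the constant covectors $\xi\in\mathfrak h$ are parallel. Hence both the bracket and the form are independent of $\mu$ on $\mathfrak h$.

Semisimple Lie algebras and their homomorphisms are rigid [16]. So for small complex $\mu$ there is an invertible $\Psi$ on $\mathfrak g_{\mathbb C}$ with

$$\Psi[X,Y]_\mu=[\Psi X,\Psi Y],\qquad\Psi|_{\mathfrak h}=\mathrm{id}. \tag{6}$$

The set of $\mu$ admitting such a $\Psi$ is constructible, hence cofinite. For each such $\mu$ the solutions form one $Z$-orbit. Invariant forms on a simple algebra are proportional, and comparison on $\mathfrak h$ fixes the factor:

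$$\beta_\mu(X,Y)=\langle\Psi X,\Psi Y\rangle. \tag{7}$$

*Proof of (i).* Let $Q$ be affine. Then $[\cdot,\cdot]_\mu$ is affine in $\mu$, and $[\xi,\cdot]_\mu=\operatorname{ad}\xi$ for $\xi\in\mathfrak h$. Thus $\Psi$ is an algebraic function of $\mu$ that commutes with $\operatorname{ad}\mathfrak h$.

This function is unramified at infinity. Indeed, suppose a branch has monodromy $\sigma\in Z$ there. The conjugate branch $\overline{\Psi(\bar\mu)}$ has monodromy $\bar\sigma^{-1}=\sigma^{-1}$, and differs from $\Psi$ by an element of $Z$. So $\sigma$ is conjugate to its inverse in a group of odd order, which forces $\sigma=1$.

Suppose $\Psi$ has a pole, with leading coefficient $\Psi_0$. The space $\mathfrak s=\operatorname{im}\Psi_0$ is nonzero and $\mathfrak h$-stable.

- Over a finite value of $\mu$, the leading terms of (6) show that $\mathfrak s$ is abelian.
- At infinity, $\Psi\sim\mu^p\Psi_0$ with an integer $p\ge1$. Then $\mathfrak s$ is a subalgebra by (6) and isotropic by (7), so it is solvable by Cartan's criterion.

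Both contradict Lemma 4.2. Hence $\Psi$ is constant, so $B=0$ and $C$ is constant. By Whitehead's lemma the cocycle $C$ equals some $\operatorname{ad}b_0$, and $b_0$ centralizes $\mathfrak h$. Thus $Q=0$, a contradiction.

*Proof of (ii).* If $B\equiv0$, then $Q$ is locally affine by the Dubrovin–Novikov theorem, and (i) applies.

Otherwise choose $A_0$ with $B(A_0)\ne0$. Then $\beta_\mu$ fails to be negative definite on a real half-line. For generic $\mu$ on it, (7) shows that $\beta_\mu$ is the Killing form of $(\mathfrak g,[\cdot,\cdot]_\mu)$. This algebra is therefore a noncompact real form containing the compact semisimple subalgebra $\mathfrak h$. One of its Cartan involutions fixes $\mathfrak h$ pointwise. Transported by $\Psi$, it gives an element of order two in $Z$, contradicting Lemma 4.2. ∎

## 5. Bi-Hamiltonian hierarchies of curve flows

In the graded case put $K=P-Q$, $\tau=(\lambda^m-1)^{-1}$ and $c=1+\tau$. In the null case put $K=Q$ and $\tau=c=\lambda^{-1}$. In both cases

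$$K+\tau P=cP_\lambda. \tag{8}$$

Together with Theorems 3.2 and 4.1, the next result proves Theorem 1.1.

**Theorem 5.1:** *Every open set of jets on which $L$ is defined contains an open set $U$ carrying real local frame-independent functionals whose gradients satisfy*

$$KV_0=0,\qquad PV_n=-KV_{n+1}\qquad(n\geq0). \tag{9}$$

*The curve flows $\phi_t=\phi V_n$ commute, and those with $n\ge1$ are linearly independent. For a grading or a homogeneous null covariant, they preserve a $G$-invariant arclength element.*

### 5.1. Formal diagonalization

The series below are Laurent series in a fractional power of $\lambda^{-1}$. A series is *bounded* if its degree in $\lambda$ is at most $0$. Put $\nabla=D+\operatorname{ad}L$.

**Lemma 5.2:** *After shrinking $U$, there are series $R\neq0$ and $\varrho$, with complex local coefficients, such that $\nabla R=0$ and $\delta\varrho\equiv\langle R,\delta L\rangle$ modulo total derivatives.*

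Proof. Let $F$ be the fraction field of the complex local functions, and let $r=\dim\mathfrak g$. By the cyclic vector lemma [10], $\mathfrak g\otimes F(\lambda)$ has a basis $v,\nabla v,\dots,\nabla^{r-1}v$. Write

$$\nabla^rv=\sum_{i=1}^ra_i\nabla^{r-i}v,\qquad\kappa=\max_i\frac{\deg a_i}{i}.$$

The first claim is that $\kappa>0$. Otherwise the span of this basis over the bounded functions is $\nabla$-stable. The degree of $\nabla^nX$, for $X\in\mathfrak g$, is then bounded independently of $n$. These expressions are polynomial in the derivatives of $A$, and setting those to zero bounds the degree of $(\operatorname{ad}L)^n$. So the eigenvalues of $\operatorname{ad}L$ stay bounded as $\lambda\to\infty$. But $\operatorname{tr}(\operatorname{ad}L)^2$ equals

$$\langle A_0,A_0\rangle+\lambda^m\sum_{j=1}^{m-1}\langle A_j,A_{m-j}\rangle\qquad\text{or}\qquad\langle A,A\rangle+2\lambda\langle A,b\rangle,$$

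and both have positive degree. This proves the claim.

In the basis $\lambda^{-i\kappa}\nabla^iv$, the connection is $D+\lambda^\kappa C_0$ plus terms of lower degree, and $C_0$ is not nilpotent. Shrink $U$ so that the finitely many denominators are nonzero, and so that the distinct eigenvalues $\alpha$ of $C_0$ are analytic and never coincide.

The splitting lemma [10] now gives a formal basis $T$ in which

$$\nabla=D+M,\qquad M=\bigoplus_\alpha M_\alpha,$$

where the $\lambda^\kappa$-coefficient of $M_\alpha$ has the single eigenvalue $\alpha$. Indeed, since $\kappa>0$, the off-diagonal blocks are removed order by order by inverting the commutator with $C_0$ on them. All coefficients are therefore local on the same set $U$. Let $\mathfrak g^\alpha$ be the summands and $\Pi_\alpha$ the projections.

Comparing leading coefficients gives the following rule:

$(*)$ A linear map commuting with $\nabla$ between blocks with different leading eigenvalues is zero.

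The block $\mathfrak g^\alpha\otimes\mathfrak g^\beta$ has leading eigenvalue $\alpha+\beta$, and the Lie bracket commutes with $\nabla$. So $[\mathfrak g^\alpha,\mathfrak g^\beta]\subset\mathfrak g^{\alpha+\beta}$.

Choose a nonzero rational linear form $\ell$ on the $\mathbb Q$-span of the eigenvalues. Then $\sum\ell(\alpha)\Pi_\alpha$ is a nonzero derivation, so it equals $\operatorname{ad}R$ for a series $R$. It commutes with $\nabla$, whence $\nabla R=0$.

Finally put $\varrho=\sum\ell(\alpha)\operatorname{tr}M_\alpha$. With $Y=T^{-1}\delta T$,

$$\delta M=T^{-1}\operatorname{ad}(\delta L)T+DY+[M,Y].$$

Taking traces of the diagonal blocks gives $\delta\varrho\equiv\operatorname{tr}(\operatorname{ad}R\operatorname{ad}\delta L)$. ∎

### 5.2. Proof of the recursion and commutativity

The gradient of $\int\varrho\,dx$ is $S^*R\ne0$. By (4) and (8) it is annihilated by $K+\tau P$. Expand it in powers of $\tau$, and keep the exponents that differ from the leading one by integers. Multiply by $i$ if necessary and take real parts. This gives real gradients satisfying (9), with $V_0\ne0$.

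Lemma 2.2 gives $KV_1=-PV_0\ne0$. So $Q\ne0$ in the null case also.

Since $Q$ is skew and annihilates $\mathfrak h$, its image is orthogonal to $\mathfrak h$. Pairing $(K+\tau P)\sum\tau^nV_n=0$ with $\mathfrak h$ therefore gives $PV_n\perp\mathfrak h$. So the functionals are frame-independent.

By (9) and skew-adjointness, $\int\langle V_i,PV_j\rangle dx=\int\langle V_{i-1},PV_{j+1}\rangle dx$, with $V_{-1}=0$. Hence all these brackets vanish [17], and the derivations $X_n:A\mapsto PV_n$ commute. The commutator of two frame motions has velocity

$$W=X_iV_j-X_jV_i+[V_i,V_j].$$

It satisfies $PW=[X_i,X_j]A=0$, so $W=0$. Thus the curve flows commute.

The $V_n$ are linearly independent, because applying $K$ to a relation and using Lemma 2.2 lowers its top index.

Now suppose $V=\sum c_nV_n$ gives the zero curve flow. Then $V$ is $\mathfrak h$-valued, so $QV=0$ and $KV=\epsilon PV$, where $\epsilon=1$ in the graded case and $\epsilon=0$ in the null case. By (9) and Lemma 2.2,

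$$\sum_n c_n(\epsilon V_n+V_{n-1})=0.$$

Hence $c_n=0$ for all $n\ge1$.

### 5.3. Proof of the non-stretching property

Let $X$ be a derivation commuting with $D$. Suppose $XL=\nabla Y$, where $Y-fL$ is bounded for a scalar $f$ independent of $\lambda$. The claim is that

$$X\alpha=D(f\alpha). \tag{10}$$

The operator $\nabla'=X+\operatorname{ad}Y$ commutes with $\nabla$. Its off-diagonal blocks are linear, so they vanish by $(*)$. Choose a generator $\omega$ of the top exterior power of $\mathfrak g^\alpha$, normalized to have degree $0$. Then $\nabla\omega=p\,\omega$, where $p$ differs from $\operatorname{tr}M_\alpha$ by a logarithmic derivative, which is bounded.

The operator $\nabla'-f\nabla$ does not raise degrees. So $\nabla'\omega=(fp+y)\omega$ with $y$ bounded. Commutativity gives $Xp=D(fp+y)$, and the coefficient of $\lambda^\kappa$ is (10).

There are three applications. In the first two, the jets of $\xi$ or $f$ are adjoined as variables.

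- A change of frame has $Y=\xi$ and $f=0$. So $\alpha$ is frame-independent.
- A reparametrization is $XA=D(fA)$. Homogeneity gives $SA=L$, so $Y=fL$. Hence $\alpha\,dx$ is independent of the parameter.
- For $X_n$, equation (9) gives $PV_n=(K+\tau P)W$ with $W=-\sum_{j\ge0}\tau^jV_{n+1+j}$. Thus $Y=c(S^*)^{-1}W$. This is bounded, because $c(S^*)^{-1}$ is $(1+\tau)\lambda^{-i}$ on $\mathfrak g_{-i}$, or $\lambda^{-1}-b'^*$. So $X_n\alpha=0$.

Take an eigenvalue $\alpha$ that is not identically zero, and shrink $U$ so that it has no zeros. Then $ds=|\alpha|\,dx$ is the required arclength element. This completes the proof of Theorem 5.1. ∎

### 5.4. mKdV flows

*Proof of Theorem 1.3(i).* Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the grading of an involution fixing $\mathfrak h$. For noncompact $G$ take a Cartan involution. Write $A=u+a$ accordingly.

The argument of section 5.2 applies to all of $\mathfrak k$, so $u_t=0$. By (5) and (9), $a_t=-[a,(V_{n+1})_{\mathfrak k}]$, so $\langle a,a\rangle$ is constant in $t$. The flows therefore preserve arclength for every invariant metric that makes $\mathfrak k/\mathfrak h$ orthogonal to $\mathfrak p$ and is proportional to the Killing form on $\mathfrak p$. Such metrics exist because $H$ is compact and the Killing form is definite on $\mathfrak p$. ∎

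*Proof of Theorem 1.3(ii).* Now $\mathfrak k=\mathfrak h$. Fix $e\in\mathfrak p$ with $e\neq0$, and let $\mathfrak g_\parallel,\mathfrak g_\perp$ be the kernel and image of $\operatorname{ad}e$. Let $\Omega$ be the set of $a\in\mathfrak p_\parallel$ for which $\operatorname{ad}a$ is invertible on $\mathfrak g_\perp$.

The map $H\times\Omega\to\mathfrak p$ is a submersion. Its image contains $e$ and every regular vector, since a Cartan subspace through $e$ lies in $\mathfrak p_\parallel$. For velocities in this open dense set, choose the frame so that $a(x)\in\Omega$.

As in [9], there is a unique $T=\sum_{j\geq1}\lambda^{-j}T_j$, with $T_j\in\mathfrak g_\perp$, such that

$$D+u+\lambda a=\exp(\operatorname{ad}T)(D+\lambda a+z),\qquad z\in\mathfrak g_\parallel[[\lambda^{-1}]].$$

Each step inverts only $\operatorname{ad}a$ on $\mathfrak g_\perp$, so $a$ may depend on $x$. The element $e$ commutes with $\lambda a+z$. Hence

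$$R=\exp(\operatorname{ad}T)e=\sum_j\lambda^{-j}R_j,\qquad\varrho=\langle e,\lambda a+z\rangle$$

have the properties stated in Lemma 5.2, by the same variational calculation. Uniqueness of $T$ gives $R_{2n}\in\mathfrak p$ and $R_{2n+1}\in\mathfrak h$. Up to constant triangular combinations, section 5.2 therefore gives the local flows with velocities $R_{2n}$.

Put $v=(\operatorname{ad}a)^{-1}u_\perp$. Then $T_1=-v$, $R_1=[e,v]$, and

$$-R_2=(\operatorname{ad}a)^{-1}\big(D[e,v]+[u,[e,v]]\big)_\perp+\tfrac12[v,[e,v]]_\parallel. \tag{11}$$

This is the mKdV map for curves of variable type.

For $a=e$, take a parallel frame, so that $u\in\mathfrak h_\perp$. The equation $\nabla R=0$ becomes

$$(R_{j+1})_\perp=-(\operatorname{ad}e)^{-1}\mathcal K(R_j)_\perp\quad(j\geq1),\qquad\mathcal K=D+[u,\cdot]_\perp-[u,D^{-1}[u,\cdot]_\parallel].$$

The integration constants vanish because $R_j$ is homogeneous of weight $j$. Hence

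$$(R_{2n+2})_\perp=(-1)^{n+1}\tilde{\mathcal R}^nv_x,\qquad\tilde{\mathcal R}=-\big((\operatorname{ad}e)^{-1}\mathcal K\big)^2.$$

Up to sign, these are the flows of [1, Theorem 5.5]. ∎

### 5.5. Boussinesq flows

Let $G=SL(3,\mathbb R)$ with $H$ diagonal. Put $\Lambda=E_{12}+E_{23}+E_{31}$, and let $\mathfrak g_j$ consist of the traceless matrices $p\Lambda^j$ with $p$ diagonal.

The leading matrix of $\nabla$ is $\operatorname{ad}A_2$. Both the arclength density and the first Hamiltonian density are proportional to $\rho=(\det A_2)^{1/3}$. So the first flow has velocity $\rho A_2^{-1}$.

Choose the frame and parameter so that $A_2=\Lambda^2$. Then $V=\Lambda+w$ with $w\in\mathfrak h$. Write $A_1=p\Lambda$, and let a prime denote the cyclic shift $w'_i=w_{i+1}$. The components of (1) are

$$p'-p=w''-w,\qquad p_t+(w-w')p+A_0'-A_0=0,\qquad w_x=(A_0)_t.$$

The first gives $p=\chi-w''$ for a scalar $\chi$, and the trace of the second gives $\chi_t=0$. Eliminating $A_0$ yields

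$$w_x=\tfrac13(w'-w'')_{tt}+\big(w^2-\tfrac13\operatorname{tr}w^2\big)_t+\chi(x)w_t.$$

This is the modified Boussinesq system, with the roles of $x$ and $t$ exchanged.

### 5.6. SG flows

**Proposition 5.3:** *The equation $Q(\phi^{-1}\phi_t)=0$ is a $G$-invariant equation for $\gamma(t,x)$, with the Lax representation*

$$L_t=(D+\operatorname{ad}L)(S^*)^{-1}V.$$

*In a symmetric space it is the wave map equation.*

Proof. The operator $Q$ is covariant under changes of frame, by (3) and (4), and it annihilates $\mathfrak h$. So the equation depends only on $\gamma$. If $QV=0$, then $A_t=PV=P_\lambda V$, and applying $S$ gives the Lax equation. For $m=2$, $QV=DV_{\mathfrak p}+[u,V_{\mathfrak p}]$ represents the covariant derivative of $\gamma_t$ along the curve. ∎

The flow that gives the SG equations in [1] therefore has a counterpart in every space of Theorem 1.1.

## 6. Concluding Remarks

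The question in [1] has a positive answer for the spaces of Theorem 1.1. For compact simple groups and first-order companions, Theorem 1.2 settles it completely.

The results have three limitations. First, as in [1], integrability means an infinite commuting bi-Hamiltonian hierarchy; neither completeness of the integrals nor well-posedness is asserted. Second, Theorem 1.2 concerns first-order companions of $P$, and does not exclude integrable flows built on other Hamiltonian operators. For instance, $G_2/SU(3)$ has no companion, yet it carries the flows of the round six-sphere. Third, the finite set in case (d) has not been determined, and no invariant arclength is claimed for the tensor products in case 2 of section 3.3.
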